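# Coarse-Graining of Microscopic Dynamics into a Finite-State Transient Potential Model with a Size-Independent Error Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the Langevin equation with the transient potential (LETP) can be derived from overdamped microscopic dynamics in a closed form and with a controlled error. Existing derivations [T. Uneyama, Phys. Rev. E **101**, 032106 (2020); **105**, 044117 (2022)] assume that a limited number of Markovian auxiliary variables can describe the transient potential. We construct such variables, together with their potential and transition rates. The model satisfies detailed balance and has the exact free energy. For $M$ coarse-grained variables observed for a time $\mathcal T$, it reproduces the entire path probability within total variation distance $\varepsilon$. The number of binary auxiliary variables is polynomial in $M$, $1/\varepsilon$ and $\mathcal T/\tau_0$, where $\tau_0$ is a microscopic time defined by a static average. It does not depend on the number of particles, and no separation of time scales is needed. We apply the result to a tagged particle in a supercooled liquid. We also show that a number of binary variables proportional to $M\mathcal T/\tau_0$ can be necessary.

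## I. INTRODUCTION

In entangled polymers and supercooled liquids, the degrees of freedom eliminated by coarse-graining are not fast. The responsive particle dynamics [1] and slip-spring models [2] represent them by a transient potential, whose state fluctuates in time. Ultra-coarse-grained models use discrete internal states in a related way [3].

Uneyama derived the Langevin equation with the transient potential (LETP) from overdamped dynamics [4], and later treated Hamiltonian dynamics by the projection operator method [5]. In both works the exact dynamics of the potential is formal and has memory. To close the model, Ref. [4] introduces "pseudo thermodynamic degrees of freedom". They are assumed to be far fewer than the eliminated variables, to be Markovian with detailed balance, and to preserve the free energy. Whether variables with all these properties can reproduce the dynamics was left open.

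Known rigorous results do not answer this question. The error bounds for effective dynamics without auxiliary variables [6–8] are small only if the eliminated variables mix rapidly compared with their coupling to the retained ones. Kontoyiannis and Meyn approximated diffusions by finite-state hidden Markov models [9], but without a dimension-independent bound on the number of states. Sharan et al. showed that a short window of the history suffices for prediction when the past–future mutual information is small [10]. However, a history window always slides forward, so it violates detailed balance.

In this work, we prove that the required variables exist and bound their number independently of the system size. Our selection rule is a form of the predictive information bottleneck [11], which has been used to learn molecular states [12,13]. We analyze it with the entropy increment argument of Tao [14] and the strong functional representation lemma of Li and El Gamal [15]. What we add is the passage from such a selection to an autonomous LETP with detailed balance and a bound on its path error, together with a lower bound on the number of states.

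## II. THEORY

### A. Microscopic Model

We use the setting of the main text of Ref. [4]: $N$ overdamped particles with constant mobility, and $M$ coarse-grained variables $Q$ linear in the positions. The remaining variables $\theta$ are chosen so that the mobility is block-diagonal. We measure energy in units of $k_BT$ and rescale each block to unit mobility. Then $X=(Q,\theta)$ obeys

$$dX=-\nabla U\,dt+\sqrt2\,dW. \tag{1}$$

Each coordinate ranges over a line or a circle. We normalize $\int e^{-U}dX=1$ and start from equilibrium. We assume that $U$ is smooth and that its derivatives of each order two and higher are bounded. These bounds only guarantee well-posedness and enter no estimate.

We write $\partial$ for derivatives with respect to $Q$, and introduce the Onsager–Machlup potentials

$$V_Q=\tfrac14|\partial U|^2-\tfrac12\Delta_QU,\qquad V_\theta=\tfrac14|\nabla_\theta U|^2-\tfrac12\Delta_\theta U. \tag{2}$$

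Let $\ell(X)>0$ be a 1-Lipschitz function, not exceeding any period of $Q$, such that $G=1/\ell$ satisfies

$$\begin{aligned}|\partial^\alpha U|&\le G^{|\alpha|}&&(1\le|\alpha|\le9),\\ |\nabla_\theta\partial^\alpha U|&\le G^{|\alpha|+1}&&(1\le|\alpha|\le2),\\ |\partial^\alpha V_\theta|&\le G^{|\alpha|+2}&&(1\le|\alpha|\le7).\end{aligned} \tag{3}$$

Thus $\ell$ is a length over which the forces on $Q$ are smooth. Every quantity in eq (3) contains a $Q$ derivative, so for short-range forces it involves only the surroundings of the coarse-grained particles. Our only quantitative assumption is that the time

$$\tau_0\equiv\langle G^{24}\rangle^{-1/12} \tag{4}$$

is positive. Section III B shows that it can be bounded below uniformly in $N$ for a liquid.

In the proofs we set $\tau_0=1$ and take the observation time $\mathcal T\ge1$. The symbol $C$ denotes absolute constants, and

$$a\lesssim b\quad\text{means}\quad a\le C(M\mathcal T)^Cb.$$

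We write $\|\cdot\|_p$ for $L^p$ norms, $d(P,P')=\sup_E|P(E)-P'(E)|$ for the total variation distance, and $I$ for mutual information.

We use two standard estimates. The first concerns processes with noise $\sqrt2\,dW$ and the same initial law. Suppose that one has an adapted drift $b$ and the other a locally Lipschitz, non-explosive drift $b'$. The Pinsker and Girsanov inequalities give

$$2d(P,P')^2\le D_{\rm KL}(P\|P')\le\frac14\int\langle|b-b'|^2\rangle_P\,dt. \tag{5}$$

The second concerns a stationary reversible diffusion with unit mobility. The forward–backward martingale decomposition [16] and the Burkholder–Davis–Gundy inequality give, for $p\ge2$,

$$\Big\|\sup_{t\le\tau}|g(X_t)-g(X_0)|\Big\|_p\le C_p\sqrt\tau\,\|\nabla g\|_p. \tag{6}$$

The constant does not depend on the potential. Eq (6) also applies to unwrapped periodic coordinates.

### B. Coarse-Graining

We first replace eq (1) by a dynamics in which $\theta$ changes by jumps. Let $1/\delta\ge17$ be an integer and set $h=\delta^6$. We attach $Q$ to a harmonic potential with center $y$, and write $z=(\theta,y)$. At $Q=q$, the equilibrium density and the force are

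$$\nu(q,z)=e^{-U(q,\theta)}\varphi_\delta(q-y),\qquad f(q,z)=-\partial U-\frac{q-y}{\delta^2}. \tag{7}$$

Here $\varphi_\delta$ is the centered Gaussian density with covariance $\delta^2\mathbf 1$. In a periodic direction, $q-y$ is still a real number, and the pair $(q,y)$ is defined up to a common translation by the period.

The *split dynamics* has events at the times of a Poisson clock of rate $1/h$.

- Between events, $z$ is frozen and $dQ=f\,dt+\sqrt2\,dW$.
- At an event, $\theta$ is advanced by its own Langevin equation for a duration $h$ at fixed $Q$, and $y$ is redrawn from $\varphi_\delta(Q-y)$.

We denote the kernel of an event by $R_q(z,dz')$. Both parts of the dynamics are reversible with respect to $\nu$. In Appendix A we show that the path probabilities of $Q$ on $[0,\mathcal T]$ satisfy

$$d(\mathcal P_{\rm micro},\mathcal P_{\rm split})\lesssim\delta^{1/2}. \tag{8}$$

Now let $A(z)$ be any function with finitely many values, periodic in the periodic directions. We discard values of probability zero and define

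$$e^{-\Phi(q,a)}=\int_{A(z)=a}\nu(q,z)\,dz, \tag{9}$$

$$\Omega(a'|a,q)=\frac1h\int\nu(dz|q,a)\,R_q\big(z,\{A=a'\}\big). \tag{10}$$

Our coarse-grained model is the LETP

$$dQ=-\partial\Phi(Q,A_t)\,dt+\sqrt2\,dW, \tag{11}$$

where $A_t$ jumps with rates $\Omega$ and the initial distribution is $e^{-\Phi}$. The bounded derivatives of $U$ allow differentiation under the integral in eq (9). Hence $\Phi$ is smooth, and the diffusion does not explode because its invariant measure is finite.

For every choice of $A$, we have

$$\begin{gathered}\sum_ae^{-\Phi(q,a)}=\int e^{-U}d\theta\equiv e^{-\mathcal F(q)},\qquad \bar f\equiv-\partial\Phi=\langle f\,|\,q,a\rangle,\\ e^{-\Phi(q,a)}\Omega(a'|a,q)=e^{-\Phi(q,a')}\Omega(a|a',q).\end{gathered} \tag{12}$$

The last identity follows from the reversibility of $R_q$. The free energy and detailed balance are therefore exact, and the mobility of $Q$ is unchanged. Our main result concerns the dynamics.

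**Main result.** *For every system of Sec. II A, every $\mathcal T\ge\tau_0$ and every $0<\varepsilon<1$, one can choose $\delta$ and a function $A(z)\in\{0,1\}^Z$ such that*

$$d(\mathcal P_{\rm micro},\mathcal P_{\rm LETP})\le\varepsilon,\qquad Z\le C\left(\frac{M\mathcal T}{\tau_0}\right)^{C}\varepsilon^{-120}. \tag{13}$$

We construct $A$ in Sec. II C and estimate the error in Sec. II D.

### C. Pseudo Thermodynamic Degrees of Freedom

Let $\hat y$ be the point nearest to $y$ on a cubic grid of spacing $h$. The position of the grid is fixed in Appendix B, independently of $A$. We set

$$\zeta=(\theta,\hat y),\qquad \xi=(q-\hat y)/\delta.$$

The state $A$ will be a function of $\zeta$. On a circle of length $L\ge1$, we multiply the spacing by $L/\lceil L\rceil\in(1/2,1]$, which only changes constants.

The first part of the state, $A_0$, describes the present force. It contains

- the grid indices of $\hat y$ modulo $1/h$, and
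- the numbers $\partial^\alpha U(\hat y,\theta)$ for $1\le|\alpha|\le4$, clipped to $[-\delta^{-2},\delta^{-2}]$ and rounded to precision $\delta^4$.

This takes $\lesssim\ln(1/\delta)$ bits, whatever the box size. If $|\xi|\le\delta^{-1/2}$, then $|q-\hat y|<1/4$. In that case $\hat y$ is recovered from $(q,A_0)$ as the nearest grid point with the stored residues. Appendix C shows that any state containing $A_0$ satisfies

$$\|f-\bar f\|_2\lesssim\delta^4. \tag{14}$$

The second part of the state carries the memory. To select it, we run the stationary split dynamics on $[-\mathcal T,0]$ and apply one additional event at time $0$. We record the final $(q,z)$ and the past $\omega=(Q_t-q)_{-\mathcal T\le t\le0}$. We call this the *event ensemble*. In it, $(q,z)$ has law $\nu$, and $y$ is independent of $\omega$ given $(q,\theta)$.

Put $\Pi=(\omega,\xi)$. The information that $\Pi$ carries about $\zeta$ is bounded independently of $N$:

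$$I(\Pi;\zeta)\le I_0\equiv CM\mathcal T/\delta^2. \tag{15}$$

To see this, let $\chi$ be the density of a standard Gaussian vector plus an independent vector uniform in a centered cube of side $h/\delta$. The mutual information is at most the mean relative entropy of the law of $(\xi,\omega)$ given $\zeta$, taken with respect to $\chi$ times free Brownian motion. We estimate its two contributions.

Given $\zeta$, the density of $\xi$ is proportional to $\chi(\xi)e^{-U(\hat y+\delta\xi,\theta)}$. Since $\chi$ is a 2-Lipschitz image of a standard Gaussian, the Gaussian logarithmic Sobolev inequality bounds the contribution of $\xi$ by $C\delta^2\langle|\partial U|^2\rangle\le CM$. By reversibility, $\omega$ read backward is a path with drift $f$. Eq (5) bounds its contribution by $\mathcal T\langle|f|^2\rangle/4\le M\mathcal T/2\delta^2$. This proves eq (15), where we take $C\ge1$.

We set $\eta=\delta^{14}$ and $K=\lceil\exp(6I_0/\eta^2)\rceil+1$, and start from $\tilde A=(\hat y,A_0)$. Whenever a function $B(\zeta)$ with at most $K$ values satisfies

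$$I(\Pi;B\,|\,\tilde A)>\eta^2,$$

we append it to $\tilde A$. By the chain rule these increments sum to at most $I_0$, so the procedure stops after at most $I_0/\eta^2$ steps. We define $A=(A_0,B_1,B_2,\dots)$, so that $\tilde A=(\hat y,A)$. The number of bits is

$$Z\lesssim\ln(1/\delta)+I_0^2/\eta^4\lesssim\delta^{-60}. \tag{16}$$

The state selected in this way has the following property.

**Screening property.** *Let $Y$ be generated from $\zeta$ with independent randomness, and suppose $I(Y;\zeta)\le I_0/\eta$. If $Y$ is instead drawn from its conditional law given $\tilde A$, the law of $(\Pi,\tilde A,Y)$ changes by at most $3\eta$.*

We use the strong functional representation lemma [15]. For random variables on Polish spaces, it states that $Y=g(\zeta,\Sigma)$ for some $\Sigma$ independent of $\zeta$, with $H(Y|\Sigma)\le I+\log_2(I+1)+4$ in bits, where $I=I(Y;\zeta)$. In natural units this gives $H(Y|\Sigma)\le6I_0/\eta$. We take $\Sigma$ independent of $(\Pi,\zeta)$.

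Let $\hat Y=Y$ if the probability of this value given $\Sigma$ is at least $e^{-6I_0/\eta^2}$. Otherwise let $\hat Y$ be a dummy symbol. By Markov's inequality, $\hat Y\ne Y$ with probability at most $\eta$. For fixed $\Sigma$, $\hat Y$ is a function of $\zeta$ with at most $K$ values. Since the selection has stopped,

$$I(\Pi;\hat Y|\tilde A)\le I(\Pi;\hat Y,\Sigma|\tilde A)=I(\Pi;\hat Y|\tilde A,\Sigma)\le\eta^2.$$

Pinsker's inequality gives the claim for $\hat Y$ with error $\eta$. Restoring $Y$ in both laws adds at most $2\eta$.

The screening property holds simultaneously for all such $Y$. We may therefore apply it to trajectories of the LETP, although the LETP itself depends on $A$.

### D. Error of Path Probability

The LETP can be run on the same clock as the split dynamics. At an event, we draw $z$ from $\nu(\cdot|q,a)$, apply $R_q$, and read off the new state. We compare three laws for the future displacement path $Y$ of duration $\mathcal T$:

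- $\mathsf J(\cdot|q,z)$ follows the split dynamics up to and including the next event, and the LETP afterwards.
- $\bar{\mathsf J}(\cdot|q,a)$ is the average of $\mathsf J$ over $\nu(dz|q,a)$.
- $\mathsf L(\cdot|q,a)$ follows the LETP throughout.

**Replacing $\mathsf J$ by $\bar{\mathsf J}$.** The screening property does not apply directly, because the past and the future share the position $\xi$. We cannot include $\xi$ in the state, since $A$ must stay fixed while $Q$ moves.

We therefore introduce a decoupled ensemble $\langle\cdots\rangle'$. In it, $(\omega,\zeta,\xi')$ has the law of $(\omega,\zeta,\xi)$ in the event ensemble, and $\xi$ is an independent vector with density $\chi$. Appendix B constructs a polynomial $\mathcal K(\xi,\xi')$ with $\langle\mathcal K^2\rangle'\lesssim1$ such that, for every measurable $|\Psi|\le1$,

$$\big|\langle\Psi(\omega,\zeta,\xi)\rangle-\langle\mathcal K(\xi,\xi')\Psi(\omega,\zeta,\xi)\rangle'\big|\lesssim\delta^7. \tag{17}$$

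We average $\mathsf J$ over $y$ given $(\zeta,\xi)$. This does not change the law of $(\omega,\zeta,\xi,Y)$. For an equilibrium start, the mean square drift of $Y$ never exceeds $\langle|f|^2\rangle$, by stationarity and eq (12). Hence, by eq (5), the relative entropy of $\mathsf J(\cdot|\zeta,\xi)$ with respect to free Brownian motion has mean at most $I_0$.

Wherever this relative entropy exceeds $I_0/\eta$, we replace $\mathsf J$ by free Brownian motion. In the event ensemble this costs at most $\eta$. In the decoupled ensemble it ensures $I(\xi,Y;\zeta)\le I_0/\eta$.

We can now apply the screening property to the pair $(\xi,Y)$, with $\Pi=(\omega,\xi')$. Up to an error $3\eta$, $Y$ can be drawn from a kernel $\mathsf J^\circ(\cdot|\tilde A,\xi)$. The average of $\mathcal K^2$ is the same before and after this replacement. By the Cauchy–Schwarz inequality, for every $|g|\le1$ the average

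$$\langle\mathcal K(\xi,\xi')\,g(\omega,\tilde A,\xi,Y)\rangle'$$

changes by $\lesssim\eta^{1/2}=\delta^7$. We use eq (17) twice, with $\Psi=\int g\,d\mathsf J$ and with $\Psi=\int g\,d\mathsf J^\circ$. It follows that replacing $\mathsf J$ by $\mathsf J^\circ$ costs $\lesssim\delta^7$ in the event ensemble as well.

The pair $(\tilde A,\xi)$ determines $(q,A)$. Conversely, it is recovered from $(q,A)$ unless $|\xi|>\delta^{-1/2}$, which has probability $\lesssim\delta^7$. Thus $Y$ can be drawn from some kernel depending only on $(q,A)$, with error $\lesssim\delta^7$. Integrating out $\omega$ shows that this kernel is within the same mean distance of $\bar{\mathsf J}$. We obtain

$$d\big(\mathrm{Law}_{\mathsf J}(\omega,q,A,Y),\ \mathrm{Law}_{\bar{\mathsf J}}(\omega,q,A,Y)\big)\lesssim\delta^7. \tag{18}$$

**Replacing $\bar{\mathsf J}$ by $\mathsf L$.** We start from equilibrium and fix the waiting time $\tau$ until the next event. Under $\bar{\mathsf J}$, $z$ is drawn at the beginning of the interval and the force is $f$. Under $\mathsf L$, the force is $\bar f$ and $z$ is drawn at the end.

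In both cases $(Q_\tau,z)$ has law $\nu$, the state is $A(z)$, and the subsequent evolution is the same. Given $(Q_\tau,z)$, the time-reversed paths on the interval are diffusions with drifts $f(\cdot,z)$ and $\bar f(\cdot,A(z))$, respectively. Eqs (5) and (14), together with $\langle\tau\rangle=h$, give

$$\langle d(\bar{\mathsf J},\mathsf L)\rangle\le\sqrt{h/8}\,\|f-\bar f\|_2\lesssim\delta^7. \tag{19}$$

**Summation over events.** Let $\mathcal P^{(k)}$ follow the split dynamics through the $k$-th event and the LETP afterwards. Then $\mathcal P^{(0)}=\mathcal P_{\rm LETP}$, and $\mathcal P^{(k)}\to\mathcal P_{\rm split}$ in total variation. The laws $\mathcal P^{(k+1)}$ and $\mathcal P^{(k)}$ differ only in continuing with $\mathsf J$ or with $\mathsf L$ after the $k$-th event.

By the Mecke formula for the Poisson process, the sum of these differences over $k\ge1$ is an integral $\int_0^{\mathcal T}dt/h$ over an event inserted at time $t$. By stationarity, each integrand is obtained from the event ensemble by shortening its past and future. It is therefore bounded by eqs (18) and (19). The term $k=0$ is bounded by eq (19). Hence

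$$d(\mathcal P_{\rm split},\mathcal P_{\rm LETP})\lesssim(1+\mathcal T/h)\,\delta^7\lesssim\delta. \tag{20}$$

Together with eq (8), the total error is at most $C(M\mathcal T)^C\delta^{1/2}$. We take the largest admissible $\delta$ for which this is at most $\varepsilon$. Eq (16) then gives eq (13).

## III. DISCUSSIONS

### A. Relative Entropy

Ref. [4] proposed to assess the LETP by a Kullback–Leibler divergence between path probabilities. Our result also controls the divergence $D_{\rm KL}(\mathcal P_{\rm micro}\|\mathcal P_{\rm LETP})$ used in maximum-likelihood fitting. Its arguments are in the opposite order to those of Ref. [4].

We add one isolated state with potential $\mathcal F-\ln\varepsilon$, and multiply the other weights by $1-\varepsilon$. Detailed balance and the free energy are preserved. Let $p$, $p'$ and $p_{\mathcal F}$ be the path densities of the microscopic model, the modified LETP, and the Langevin equation with potential $\mathcal F$. Then $p'\ge\varepsilon p_{\mathcal F}$ and $\int(p-p')_+\le2\varepsilon$.

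Where $p\le2p'$, we have $p\ln(p/p')\le2(p-p')_+$. The remaining paths have microscopic probability at most $4\varepsilon$. Therefore

$$D_{\rm KL}(p\|p')\le4\varepsilon+4\varepsilon\ln\frac1\varepsilon+2\sqrt\varepsilon\,\Big\|\ln\frac p{p_{\mathcal F}}\Big\|_2\lesssim\sqrt\varepsilon. \tag{21}$$

For the last step, the drifts of $p$ and $p_{\mathcal F}$ are both conditional averages of $-\partial U$. Their fourth moments are $\lesssim1$, and Girsanov's formula bounds the norm.

### B. Example: Supercooled Liquid

We consider a tagged particle ($M=3$) in an overdamped version of the repulsive binary Lennard-Jones mixture of Ref. [4]. We smooth the cutoff and regularize the core by $r\to(r^2+r_0^2)^{1/2}$ with an arbitrarily small $r_0$. We show that $\tau_0$ is bounded below uniformly in $N$ and $r_0$. In this argument, constants may depend on the density $\rho$, the temperature and the pair potential $u\ge0$.

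Let $\ell_0(X)\le1$ be the largest value for which eq (3) holds at $X$, and set

$$\ell(X)=\inf_{X'}\big[\ell_0(X')+|X-X'|\big].$$

This function is 1-Lipschitz. Eq (3) involves only particles within two interaction ranges of the tagged one. Let $n$ be the number of particles in a fixed, somewhat larger ball, and let $r_{\min}$ be their smallest regularized distance, capped at 1. Treating $|X-X'|\le r_{\min}/4$ and its complement separately gives $G\le C(n/r_{\min})^C$.

Next choose $r_1$ with $4\pi\rho r_1^3/3\le1/2$. At least half of the volume $V$ is farther than $r_1$ from all particles. By Jensen's inequality on that region, inserting a particle multiplies the partition function by at least $(V/2)\exp(-2\rho\int_{r>r_1}u)$. Since $u\ge0$, the joint density of any $k$ particles is then at most $(C/V)^ke^{-U_k}$, where $U_k$ is their mutual energy.

We expand $(n/r_{\min})^{24C}$ into sums over neighbors of the tagged particle. The factor $e^{-u}$ makes all inverse powers of the distances integrable, so $\langle G^{24}\rangle$ is uniformly bounded.

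Eq (13) thus holds with the same number of bits for all system sizes, however long the structural relaxation time is. It also controls the displacement moments. The moment bound (6) for displacements holds for the LETP too, because the LETP is reversible. The Cauchy–Schwarz inequality then gives, for all $t\le\mathcal T$,

$$\big|\langle|Q_t-Q_0|^j\rangle_{\rm LETP}-\langle|Q_t-Q_0|^j\rangle_{\rm micro}\big|\le C_j\sqrt\varepsilon\,t^{j/2}. \tag{22}$$

The mean-square displacement and the non-Gaussianity parameter are therefore reproduced together to any accuracy. The harmonic model of Ref. [4] reproduces them qualitatively. A generalized Langevin equation with Gaussian noise gives zero non-Gaussianity for this system.

### C. Necessary Number of States

One may ask whether $Z$ can also be made independent of the observation time. It cannot. Appendix D proves the following statement, with an absolute constant $c>0$.

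**Lower bound.** *For every $M$ divisible by 3 and every $\mathcal T/\tau_0\ge C$, there is a system of Sec. II A with the following property. Any Markov model for $(Q,A)$, with $A\in\{0,1\}^Z$, whose path error is at most $1/4$ has*

$$Z\ge cM\mathcal T/\tau_0. \tag{23}$$

This holds even for models without detailed balance. At a fixed accuracy $\varepsilon\le1/4$, the worst-case number of binary variables thus lies between a linear and a polynomial function of $M\mathcal T/\tau_0$.

## IV. CONCLUSIONS

We constructed pseudo thermodynamic degrees of freedom with the properties assumed in Ref. [4]. They are Markovian jointly with $Q$, obey detailed balance and preserve the free energy. The resulting LETP approximates the full path probability, and the number of variables is independent of the system size and of the relaxation times of the eliminated variables.

The result concerns equilibrium trajectories, constant mobility and linear coarse-grained variables. It bounds the memory of the model, and does not give an efficient algorithm for finding $A$, $\Phi$ and $\Omega$. The exponents in eq (13) are large and have not been optimized, so the bound is not a practical estimate of $Z$. Determining the optimal exponents and treating Hamiltonian dynamics remain open problems.

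## APPENDIX A: PATH PROBABILITY OF SPLIT DYNAMICS

We fix the event times. Let $\tau_k$ be the lengths of the intervals into which they divide $[0,\mathcal T]$, and let $S(t)$ be $h$ times the number of events up to $t$. We call the schedule *regular* if

$$\max_k\tau_k\le\delta^5,\qquad\sup_t|S(t)-t|\le\delta^2. \tag{A1}$$

The first condition fails with probability at most $(1+\mathcal T/h)e^{-1/\delta}$. By Doob's inequality for the eighth moment, the second fails with probability at most $C(\mathcal Th)^4/\delta^{16}$. Irregular schedules thus have probability $\lesssim\delta^7$.

We join the motions of $\theta$ during the events into one continuous path $\theta_s$. The split dynamics follows a staircase $\Gamma$ in the $(t,s)$ plane, with configuration $(Q_t,\theta_s)$. As the reference measure, we take Lebesgue measure for the initial point and independent free Brownian motions for $Q$ and $\theta$. The Girsanov and Itô formulas, applied to each segment, give the density

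$$\ln p=-\tfrac12U(X_{\rm ini})-\tfrac12U(X_{\rm fin})-\int_\Gamma(V_Q\,dt+V_\theta\,ds)+\sum_k\rho_k. \tag{A2}$$

The term $\rho_k$ comes from integrating out the center $y$ of the $k$-th interval. For an interval of length $\tau$ with endpoints $q_0$ and $q_1$,

$$e^\rho=\int dy\,\sqrt{\varphi_\delta(q_0-y)\varphi_\delta(q_1-y)}\,\exp\left\{-\int\left[\frac{|Q_t-y|^2}{4\delta^4}-\frac M{2\delta^2}+\frac{(Q_t-y)\cdot\partial U}{2\delta^2}\right]dt\right\}.$$

This integral is Gaussian. With $\Delta=q_1-q_0$, $x_t=Q_t-(q_0+q_1)/2$ and $\kappa=\tau/2\delta^2$, it gives

$$\begin{aligned}\rho={}&-\frac{|\Delta|^2-2M\tau}{8\delta^2}+\frac M2[\kappa-\ln(1+\kappa)]-\int\left[\frac{|x_t|^2}{4\delta^4}+\frac{x_t\cdot\partial U}{2\delta^2}\right]dt+\frac{|\beta|^2}{2(1+\kappa)},\\ \beta={}&\int\left[\frac{x_t}{2\delta^3}+\frac{\partial U}{2\delta}\right]dt.\end{aligned} \tag{A3}$$

The microscopic density $p_0$ also has the form (A2), with the diagonal as $\Gamma$ and without the $\rho_k$.

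We now prove eq (8) for a regular schedule. We extend both curves vertically to the common endpoint $(\mathcal T,\max\{\mathcal T,S(\mathcal T)\})$. This moves only $\theta$, so it does not affect the law of $Q$. Let $t_0(s)=\min(s,\mathcal T)$, and let $t_1(s)$ be the time coordinate of the staircase at height $s$. Then $|t_1-t_0|\le\delta^2$. With $X_s=(Q_{t_0(s)},\theta_s)$, we have

$$\ln\frac p{p_0}=\sum_k\rho_k-\int\big[V_Q(Q_t,\theta_{S(t)})-V_Q(X_t)\big]dt-\int\big[V_\theta(Q_{t_1(s)},\theta_s)-V_\theta(X_s)\big]ds. \tag{A4}$$

We estimate this under $p_0$, for which every $X_s$ is in equilibrium.

Let $D=\sup_{|t-t'|\le\delta^2}|Q_t-Q_{t'}|$. Applying eq (6) on intervals of length $\delta^2$ and summing fourth moments gives $\|D\|_4\lesssim\delta^{1/2}$. Since $|\nabla G|\le G^2$, eq (6) also gives $\|\sup_sG(X_s)\|_2\lesssim1$. Hence the event

$$E=\{D\sup_sG(X_s)\le1/2\}$$

fails with probability $\lesssim\delta^{1/2}$. On $E$, the Lipschitz property of $\ell$ gives $G\le2G(X_s)$ along the segment from $X_s$ to $(Q_t,\theta_s)$, whenever $|t-t_0(s)|\le\delta^2$.

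On $E$, the last integrand in eq (A4) is therefore $\lesssim DG(X_s)^3$. In the first integrand we add and subtract $V_Q(X_{S(t)})$. One difference is $\lesssim DG(X_{S(t)})^3$. The other has mean absolute value $\lesssim\delta$, by eq (6) and $|\nabla V_Q|\lesssim G^3$. Both integrals thus contribute $\lesssim\delta^{1/2}$ in mean absolute value.

For the first term of eq (A3), we write $\Delta=\sqrt2\,\Delta W-\int\partial U\,dt$. The Brownian increments are independent, so

$$\delta^{-2}\Big\|\sum_k(|\Delta_k|^2-2M\tau_k)\Big\|_1\lesssim\delta^{-2}\Big[\Big(\sum_k\tau_k^2\Big)^{1/2}+\sum_k\tau_k^{3/2}\Big]\lesssim\delta^{1/2}.$$

Eq (6) gives $\|x_t\|_p\lesssim\tau^{1/2}$ for each fixed $p$. On $E$, the other terms of eq (A3) contribute

$$\lesssim\sum_k\left(\frac{\tau_k^2}{\delta^4}+\frac{\tau_k^{3/2}}{\delta^2}+\frac{\tau_k^3}{\delta^6}\right)\lesssim\delta^{1/2}.$$

Finally,

$$d(p,p_0)=\langle(1-p/p_0)_+\rangle\le\Pr(E^c)+\langle|\ln(p/p_0)|\,1_E\rangle\lesssim\delta^{1/2}.$$

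Averaging over schedules proves eq (8).

## APPENDIX B: DECOUPLING OF PAST AND FUTURE

We write the law of $(q,\omega,\theta)$ in the event ensemble as $P(q;d\omega,d\theta)\,dq$. Changing $q$ at fixed $\omega$ translates the whole path of $Q$, and the reference measure of Appendix A is invariant under this translation.

We fix a regular schedule and use eq (A2), with the additional final event included. Let $\Xi_j$ be the $j$-th derivative of $\ln p$ under translation along a unit vector, for $1\le j\le7$. By eq (3), the endpoint terms of $\Xi_j$ are $\lesssim G^j$, and its integrands along $\Gamma$ are $\lesssim G^{j+2}$.

In eq (A3), only $\partial U$ changes under the translation. The term containing $x_t\cdot\partial U$ contributes $\lesssim\delta^{-2}\int|x_t|G^{j+1}dt$. For $i\ge1$, the $i$-th derivative of $\beta$ is $\lesssim\delta^{-1}\int G^{i+1}dt$.

Under the split dynamics every configuration on $\Gamma$ is in equilibrium, and eq (6) applies on each interval. Since $7(j+2)/j\le21<24$, the Minkowski and Hölder inequalities give

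$$\|\Xi_j\|_{7/j}\lesssim1+\sum_k\left(\frac{\tau_k^{3/2}}{\delta^2}+\frac{\tau_k^{5/2}}{\delta^4}+\frac{\tau_k^2}{\delta^2}\right)\lesssim1. \tag{B1}$$

The seventh derivative of $p$ equals $p$ times a sum of products $\Xi_{j_1}\Xi_{j_2}\cdots$ with $j_1+j_2+\dots=7$. By Hölder's inequality, its $L^1$ norm is $\lesssim1$. The same holds for the lower derivatives.

We apply Taylor's formula and integrate out the unrecorded variables. For almost every $y$, this gives a measure-valued polynomial $P_y(v)$ of degree at most six such that

$$\int dy\,\|P(y+v)-P_y(v)\|_{\rm var}\lesssim|v|^7+\delta^7. \tag{B2}$$

The term $\delta^7$ accounts for the irregular schedules, for which we use the zero polynomial.

Let $H_\alpha$ be the product orthonormal polynomials of $\chi$, and define

$$\mathcal K(\xi,\xi')=\sum_{|\alpha|\le6}H_\alpha(\xi)H_\alpha(\xi').$$

Integration against $\mathcal K(\xi,\xi')\chi(\xi')\,d\xi'$ reproduces every polynomial of degree at most six. The sum has at most $(M+1)^6$ terms, and their coefficients are bounded uniformly for $0\le h/\delta\le1$. In the decoupled ensemble, $\xi'$ differs from a standard Gaussian vector by at most $\sqrt M$. Therefore

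$$\langle\mathcal K^2\rangle'=\langle\mathcal K(\xi',\xi')\rangle'\lesssim1.$$

In the event ensemble, the law of $(\hat y,\xi,\omega,\theta)$ is $h^M\chi(\xi)P(\hat y+\delta\xi;d\omega,d\theta)\,d\xi$. The left side of eq (17) is thus at most

$$\sum_{\hat y}h^M\int d\xi\,\chi(\xi)\,\Big\|P(\hat y+\delta\xi)-\int d\xi'\,\chi(\xi')\mathcal K(\xi,\xi')P(\hat y+\delta\xi')\Big\|_{\rm var}. \tag{B3}$$

Averaging over the position of the grid turns $\sum_{\hat y}h^M$ into $\int dy$. The polynomial $P_y$ cancels inside the norm. By eq (B2) and the Cauchy–Schwarz inequality, the average of eq (B3) is $\lesssim\delta^7$. We fix a grid position for which eq (B3) does not exceed its average. This proves eq (17).

## APPENDIX C: ERROR OF FORCE

The conditional average $\bar f$ is the best mean-square approximation of $f$ by a function of $(q,A)$. It is therefore enough to construct one approximation $\hat f$ from $(q,A_0)$.

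We recover $\hat y$ as in Sec. II C. In eq (7), we replace $y$ by $\hat y$ and $\partial U$ by its cubic Taylor polynomial with the stored coefficients. The resulting force always satisfies $|\hat f|\lesssim\delta^{-2}$.

Consider the event on which $G\le\delta^{-1/2}/2$ and $|\xi|\le\delta^{-1/2}$. There the recovery is correct and $|q-\hat y|\le\ell/2$. Thus $G$ at most doubles between $q$ and $\hat y$, and no coefficient is clipped. The Taylor remainder and the two rounding errors give

$$|f-\hat f|\lesssim\delta^4|\xi|^4G^5+\delta^4+h/\delta^2.$$

The mean square of the right side is $\lesssim\delta^8$.

By the 24th moments of $G$ and $\xi$, the complementary event has probability $\lesssim\delta^{12}$. On it, $|\hat f|^2$ contributes $\lesssim\delta^{-4}\delta^{12}=\delta^8$. By Hölder's inequality, $|f|^2$ contributes $\lesssim\|f\|_{12}^2\,\delta^{10}\lesssim\delta^8$. This proves eq (14).

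## APPENDIX D: PARTICLES IN FROZEN RANDOM POTENTIALS

We take $m=M/3$ independent particles, each in a periodic cube of $k=L^3$ unit cells with centers $x_i$. Let $w$ be a fixed smooth, odd, nonzero function supported inside one cell. Let $s$ be a smooth odd function equal to $1$ on $[1,\infty)$. For $R\ge1$, we set

$$U=\sum_{j=1}^m\sum_{i=1}^k\left[\frac{\theta_{ji}^2}{2R^4}-s(\theta_{ji}/R)\,w(Q_j-x_i)\right]+\text{const}. \tag{D1}$$

At any point, at most one term contributes to each derivative in eq (3). Hence $\ell$, and so $\tau_0$, can be taken to be an absolute constant.

As $R\to\infty$, the probability that some $\theta_{ji}$ visits $[-R,R]$ during $[0,\mathcal T]$ tends to zero. For large $R$, the path law is therefore within $0.01$ of that of the frozen model. In the frozen model, particle $j$ moves in the potential $-\sum_i\sigma_{ji}w(Q_j-x_i)$. The signs $\sigma_{ji}=\pm1$ are independent and uniform, because the partition function does not depend on them.

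We first show that either half of the trajectory reveals most signs. Given $\sigma$, the equilibrium mean of $g=w(Q_j-x_i)$ is $c_1\sigma_{ji}/k$, with a constant $c_1>0$. The spectral representation of a reversible process gives

$$\mathrm{Var}\int_0^tg\,dt'\le2t\sup_\phi\frac{\langle(g-\langle g\rangle)\phi\rangle^2}{\langle|\nabla\phi|^2\rangle}\le\frac{Ct}k. \tag{D2}$$

The last step uses three facts, with norms taken with respect to Lebesgue measure. The equilibrium density is comparable to $1/k$. We have $\|g-\langle g\rangle\|_{6/5}\le C$. Finally, the Sobolev inequality $\|\phi-\bar\phi\|_6\le C\|\nabla\phi\|_2$ holds on the three-dimensional torus with a constant independent of $L$.

Let $\sigma^-$ and $\sigma^+$ be the arrays of signs of these time integrals over the first and second halves of $[0,\mathcal T]$. By Chebyshev's inequality, each entry is wrong with probability at most $Ck/\mathcal T$. For large $\mathcal T$, we can choose $k\ge c\mathcal T$ so that this probability is at most $10^{-3}$. Put $n=mk$. By Markov's inequality, each of $\sigma^\pm$ is within Hamming distance $n/10$ of $\sigma$ with probability at least $0.99$.

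Now take a Markov model with path error at most $1/4$. Its distance from the frozen model is at most $0.26$. In this model, $\sigma^-$ and $\sigma^+$ are within distance $n/5$ with probability at least $0.72$. They are also independent given the midpoint state $(q,a)$. Hence there are fixed arrays $\sigma^*(q,a)$ such that $\sigma^+$ is within $n/5$ of $\sigma^*(q,a)$ with probability at least $0.72$.

The event that this holds for *some* $a$ depends only on the path of $Q$. It therefore has probability at least $0.46$ in the frozen model. Consequently, with probability at least $0.45$, $\sigma$ is within $3n/10$ of one of the $2^Z$ arrays $\sigma^*(q,a)$.

Given the midpoint position $q$, at most $m$ signs are biased. The conditional law of $\sigma$ is thus at most $2^m$ times the uniform law. Hoeffding's inequality gives

$$0.45\le2^Z\,2^m\,e^{-0.08mk}.$$

Since $k\ge c\mathcal T$, this proves eq (23) for sufficiently large $\mathcal T/\tau_0$.

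## References

[1] P. Kindt and W. J. Briels, J. Chem. Phys. **127**, 134901 (2007); W. J. Briels, Soft Matter **5**, 4401 (2009).

[2] T. Uneyama and Y. Masubuchi, J. Chem. Phys. **137**, 154902 (2012).

[3] J. F. Dama et al., J. Chem. Theory Comput. **9**, 2466 (2013).

[4] T. Uneyama, Phys. Rev. E **101**, 032106 (2020), arXiv:2002.09074.

[5] T. Uneyama, Phys. Rev. E **105**, 044117 (2022), arXiv:2203.12185.

[6] F. Legoll and T. Lelièvre, *Effective dynamics using conditional expectations*, arXiv:0906.4865.

[7] F. Legoll, T. Lelièvre, and S. Olla, *Pathwise estimates for an effective dynamics*, arXiv:1605.02644.

[8] M. H. Duong, A. Lamacz, M. A. Peletier, A. Schlichting, and U. Sharma, *Quantification of coarse-graining error in Langevin and overdamped Langevin dynamics*, arXiv:1712.09920.

[9] I. Kontoyiannis and S. P. Meyn, *Approximating a diffusion by a finite-state hidden Markov model*, arXiv:0906.0259.

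[10] V. Sharan, S. Kakade, P. Liang, and G. Valiant, *Prediction with a short memory*, arXiv:1612.02526.

[11] N. Tishby, F. C. Pereira, and W. Bialek, *The information bottleneck method*, arXiv:physics/0004057.

[12] D. Wang and P. Tiwary, *State predictive information bottleneck*, arXiv:2011.10127.

[13] M. Federici, P. Forré, R. Tomioka, and B. S. Veeling, *Latent representation and simulation of Markov processes via time-lagged information bottleneck*, arXiv:2309.07200.

[14] T. Tao, *Szemerédi's regularity lemma revisited*, Contrib. Discrete Math. **1**, 8 (2006).

[15] C. T. Li and A. El Gamal, IEEE Trans. Inf. Theory **64**, 6967 (2018), arXiv:1701.02827, Theorem 1 and eq (1).

[16] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).
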